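\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{conj}[thrm]{Conjecture}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\title[The LCM problem over function fields]{Elementary Proofs for the Least Common Multiple of Polynomial Values over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cilleruelo's conjecture predicts the size of the least common multiple of the values of an irreducible polynomial. Entin and Landsberg studied its analogue over $\F_q[T]$. They proved the predicted upper bound, lower bounds of the same order, and the full asymptotic for a class of special polynomials, which they classified. They also showed that the least common multiple and its radical have asymptotically the same degree.

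We give short, self-contained proofs of all these results. The Chebotarev density theorem is replaced by an average of norms over a box, Hensel lifting by an index bound, and Poonen's theorem on squarefree values by a single divisibility. The last of these gives a power saving. Separable and inseparable polynomials are treated together.
\end{abstract}

\maketitle

\section{Introduction}

Chebyshev obtained his bounds for the number of primes by factoring $N!$, and Nagell \cite{Nag21} applied the same method to the product $f(1)\cdots f(N)$, where $f\in\Z[X]$ is irreducible of degree $d\ge2$. Cilleruelo \cite{Cil11} considered the least common multiple of these values in place of their product. He conjectured that
\[
\log\lcm(f(1),\ldots,f(N))\sim(d-1)N\log N,
\]
and settled the quadratic case. Lower bounds of order $N\log N$ in every degree are due to Maynard and Rudnick \cite{MR21} and to Sah \cite{Sah20}, with further improvements by Entin \cite{Ent24}.

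The problem was transferred to $\F_q[T]$ by Leumi \cite{Leu21}, whose work was corrected and extended by Entin and Landsberg \cite{EL23}. The purpose of the present paper is to give simpler proofs of the five theorems of \cite{EL23}, each in its full generality. No result of \cite{EL23} is assumed.

\medskip
\noindent{\bf Convention.} We regard $q$ and $f$ as fixed and $n$ as sufficiently large in terms of them. Implied constants depend only on $q$ and $f$.

\subsection{The function field results}

Let $q$ be a power of a prime $p$, let $A=\F_q[T]$, and let $M_n$ be the set of monic polynomials of degree $n$ in $A$. To $f=\sum_{i=0}^df_iX^i\in A[X]$ of degree $d\ge1$ we attach
\[
L_f(n)=\lcm\left(f(Q):Q\in M_n\right),\qquad \ell_f(n)=\rad L_f(n),
\]
\[
V_f=\{g\in A:f(X+g)=f(X)\},\qquad c_f=1/|V_f|.
\]
The group $V_f$ is finite, since its elements are roots of $f(X)-f(0)$.

\begin{conj}[{\cite[Conjecture 1.1]{EL23}}]\label{conj}
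If $f\in A[X]$ is irreducible of degree $d\ge2$, then $\deg L_f(n)\sim c_f(d-1)nq^n$ as $n\to\infty$.
\end{conj}

The first theorem is the upper half of this conjecture. It is proved in Section \ref{sec:upper}.

\begin{thrm}[{\cite[Theorem 1.3]{EL23}}]\label{thm:upper}
If $f\in A[X]$ is irreducible of degree $d\ge2$, then
\[
\deg L_f(n)\le c_f(d-1)nq^n+O(q^n).
\]
\end{thrm}

The bounds in the opposite direction are proved in Section \ref{sec:lower}.

\begin{thrm}[{\cite[Theorem 1.4]{EL23}}]\label{thm:lower}
Let $f\in A[X]$ be irreducible of degree $d\ge2$.
\begin{enumerate}
\item[(i)] We have $\deg L_f(n)\ge\frac{d-1}{d}nq^n-O(q^n)$.
\item[(ii)] If $p\nmid d$ or $f_d\nmid f_{d-1}$, we have $\deg L_f(n)\ge nq^n-O(q^n)$.
\end{enumerate}
\end{thrm}

Section \ref{sec:rad} treats the radical. The last assertion of the next theorem is \cite[Theorem 1.5]{EL23}, where the difference of the two degrees is shown to be $o(nq^n)$.

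\begin{thrm}\label{thm:rad}
If $f\in A[X]$ has positive degree and is squarefree in $\F_q(T)[X]$, then
\[
\deg L_f(n)-\deg\ell_f(n)\ll nq^{(1-1/p)n}.
\]
In particular, if $f$ is irreducible of degree $d\ge2$, then $\deg\ell_f(n)\sim\deg L_f(n)$.
\end{thrm}

The remaining two theorems concern a class of polynomials singled out by Leumi \cite{Leu21}. It contains every quadratic polynomial.

\begin{defn}
Let $R$ be a unique factorization domain. A polynomial $f\in R[X]$ of degree $d\ge2$ is \emph{special} if $f(X)-f(Y)$ is a product of $d$ polynomials of degree one in $R[X,Y]$.
\end{defn}

\begin{thrm}[{\cite[Theorem 1.8]{EL23}}]\label{thm:special}
If $f\in A[X]$ is irreducible and special, then
\[
\deg L_f(n)=c_f(d-1)nq^n+O(q^n).
\]
\end{thrm}

\begin{thrm}[{\cite[Theorem 1.10]{EL23}}]\label{thm:class}
Let $R$ be a unique factorization domain with field of fractions $K$, and let $f\in R[X]$ have degree $d\ge2$ and leading coefficient $f_d$.
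\begin{enumerate}
\item[(i)] In characteristic $0$, $f$ is special if and only if $K$ contains a primitive $d$-th root of unity and $f=f_d(X+u)^d+C$ for some $u,C\in K$.
\item[(ii)] In characteristic $p>0$, write $d=p^lm$ with $p\nmid m$. Then $f$ is special if and only if $K$ contains a primitive $m$-th root of unity $\zeta$ and
\[
f=f_d\prod_{b\in V}(X+u-b)^{mp^{l-v}}+C
\]
for some $u,C\in K$ and some $\F_p(\zeta)$-subspace $V\subset K$ with $|V|=p^v$, $0\le v\le l$.
\end{enumerate}
\end{thrm}

These are proved in Sections \ref{sec:special} and \ref{sec:class}. We do not claim any new case of Conjecture \ref{conj}, and the error terms $O(q^n)$ above are implicit in \cite{EL23}.

Let us explain how the proofs relate to earlier work. We keep the frame of \cite{Cil11, Leu21, EL23}, in which the least common multiple is compared with the product of the values, one prime at a time. The short arguments about large primes in Sections \ref{sec:lower} and \ref{sec:special} are also essentially those of \cite{EL23}, and have antecedents in \cite{MR21, Sah20, Leu21}. We replace the following parts.

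First, the contribution of the small primes is computed in \cite[Proposition 3.5]{EL23} from the Chebotarev density theorem for the splitting field of $f$, together with Burnside's lemma and an analysis of the constant field. We adjoin a single root of $f$ and need only a Mertens estimate, Lemma \ref{lem:mertens}, which we prove by the pigeonhole principle. The estimate itself is classical, and the idea of extending Chebyshev's method to prime ideals goes back to Poincar\'e \cite{Poi92} and Landau \cite{Lan03}.

Second, \cite[\S2.3]{EL23} consists of eight statements on the roots of $f$ modulo prime powers, with separate arguments for separable and inseparable $f$. We never count such roots. The few lines of Lemma \ref{lem:count} serve in all cases.

Third, \cite{EL23} deduces the result on the radical from Poonen's work \cite{Poo03} on squarefree values. We instead write down a multiple of $L_f(n)/\ell_f(n)$ of small degree. The ingredients have been used before. Square factors of $f(Q)$ are detected by differentiation in \cite{Ram92}, following Elkies, and in \cite{Poo03}. Grouping the $Q$ by their derivative is a device of Sawin and Shusterman \cite{SS22}, who build on \cite{CCG08}. The exponent $1-1/p$ appears in Carmon's bound \cite{Car21}, which follows Lando \cite{Lan15}, for the number of values divisible by the square of a large prime.

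Finally, the proof of Theorem \ref{thm:class} is that of \cite[\S8]{EL23}, shortened by working with the group of affine symmetries of $f$.

\section{Preliminaries}\label{sec:prelim}

Except in Sections \ref{sec:rad} and \ref{sec:class}, the polynomial $f\in A[X]$ is irreducible of degree $d\ge2$.

\subsection{Notation}

The letter $P$ denotes a monic prime of $A$, and $v_P$ its valuation. For $0\ne H\in A$ we put $|H|=q^{\deg H}$. A residue class modulo $H$ contains exactly $q^n/|H|$ elements of $M_n$ if $\deg H\le n$, and at most one otherwise. In both cases the number is $q^n/|H|+O(1)$.

Put $\delta=\deg f_d$, so that $\deg f(Q)=dn+\delta$ for all $Q\in M_n$. We call $P$ \emph{small} if $\deg P\le n+\delta$, and \emph{large} otherwise. The primes of degree $k$ divide $T^{q^k}-T$, so there are at most $q^k/k$ of them. Hence there are $O(q^n/n)$ small primes.

\subsection{The ring $B$}

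Let $\theta$ be a root of $f$, let $E=\F_q(T)(\theta)$, and let $B$ be the integral closure of $A$ in $E$. We use the standard fact that $B$ is a Dedekind domain and a free $A$-module of rank $d$, whether or not $f$ is separable (see \cite[Corollary 13.13]{Eis95} and \cite[Chapter I, \S4]{Ser79}). The norm $N(x)\in A$ of $x\in B$ is the determinant of multiplication by $x$.

The letter $\fa$ always denotes a power $\fp^j$, $j\ge1$, of a nonzero prime ideal $\fp$ of $B$. We write
\[
|\fa|=|B/\fa|=q^{\deg\fa},\qquad \Lambda(\fa)=\deg\fp,
\]
so that $\deg\fa=j\deg\fp$. We say that $\fa$ lies over $P$ if $P\in\fp$. In that case $|\fa|$ is a power of $|P|$. For $0\ne x\in B$ we have
\begin{equation}\label{eq:local}
\sum_{\fa\ni x,\ \fa\text{ over }P}\Lambda(\fa)=v_P(N(x))\deg P.
\end{equation}
Indeed, both sides equal the $\F_q$-dimension of the $P$-primary part of $B/xB$: the left side by the factorization of $xB$, and the right side by the Smith normal form of multiplication by $x$. Summing over $P$ gives
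\begin{equation}\label{eq:global}
\sum_{\fa\ni x}\Lambda(\fa)=\deg N(x)=\dim_{\F_q}B/xB.
\end{equation}
In particular, $x\in\fa$ implies $\deg\fa\le\deg N(x)$. Taking $x=P$ we get $\sum_{\fp\ni P}\deg\fp\le d\deg P$, so at most $d$ prime ideals lie over $P$.

We call an ideal $\fa$ over $P$ \emph{good} if $|\fa|=|P|$ and $P\nmid f_d$, and \emph{bad} otherwise.

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item[(i)] $\sum_{\deg\fa=k}\Lambda(\fa)/|\fa|\le d$ for every $k\ge1$.
\item[(ii)] $\sum_{\fa\text{ bad}}\Lambda(\fa)/|\fa|<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\fp$ has a power of degree $k$, then $\deg\fp$ divides $k$, so $\fp$ contains $T^{q^k}-T$. Apply \eqref{eq:global} to this element, whose norm has degree $dq^k$.

(ii) Only finitely many bad ideals have $|\fa|=|P|$. The others contribute at most
\[
\sum_P\sum_{j\ge2}\frac{d\deg P}{|P|^j}\le2d\sum_{k\ge1}q^{-k}.\qedhere
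\]
\end{proof}

\subsection{A Mertens estimate}

\begin{lem}\label{lem:mertens}
For $k\ge1$ we have $\sum_{\deg\fa\le k}\Lambda(\fa)/|\fa|=k+O(1)$.
\end{lem}

\begin{proof}
Fix an $A$-basis $\omega_1,\ldots,\omega_d$ of $B$. Let $B_m$ be the $\F_q$-space of the $q^{dm}$ elements of $B$ whose coordinates have degree less than $m$. Let $c\ge0$ be the largest degree of a coordinate of a product $\omega_i\omega_j$. Then $\omega_jB_m\subset B_{m+c}$ for all $j$ and $m$. We claim that
\begin{equation}\label{eq:onto}
B_{r+c}\to B/\fa\quad\text{is surjective whenever }\deg\fa<dr.
\end{equation}
Since $|B_r|>|\fa|$, there is a nonzero $x\in\fa\cap B_r$. Since $E$ is a field, any $y\in B$ can be written as $\sum_j\lambda_jx\omega_j$ with $\lambda_j\in\F_q(T)$. Subtract from each $\lambda_j$ its polynomial part. This changes $y$ by an element of $xB\subset\fa$. The new $\lambda_j$ have negative degree and $x\omega_j\in B_{r+c}$, so the new $y$ lies in $B_{r+c}$. This proves \eqref{eq:onto}.

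Now let $m>c$ and consider the box $\Omega=T^{m+c}+B_m$. For $x\in\Omega$, the matrix of multiplication by $x$ is $T^{m+c}I$ plus a matrix with entries of degree less than $m+c$. Hence $\deg N(x)=d(m+c)$. Let $\pi(\fa)$ be the proportion of elements of $\Omega$ that lie in $\fa$. Averaging \eqref{eq:global} over $\Omega$ gives
\[
\sum_{\fa}\Lambda(\fa)\pi(\fa)=d(m+c).
\]
If $\deg\fa<d(m-c)$, then $\pi(\fa)=1/|\fa|$ by \eqref{eq:onto}. If $\deg\fa>d(m+c)$, then $\pi(\fa)=0$. In the remaining $2dc+1$ degrees, \eqref{eq:onto} shows that every class modulo $\fa$ contains $q^{d(m+2c+1)}/|\fa|$ elements of $B_{m+2c+1}\supset B_m$. So there $\pi(\fa)\le q^{d(2c+1)}/|\fa|$, and these degrees contribute $O(1)$ by Lemma \ref{lem:easy}(i). Therefore
\[
\sum_{\deg\fa<d(m-c)}\frac{\Lambda(\fa)}{|\fa|}=dm+O(1).
\]
The sum in the lemma is nondecreasing in $k$, so the assertion follows for every $k$.
\end{proof}

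\section{The upper bound}\label{sec:upper}

We express the values of $f$ as norms. The element $\eta=f_d\theta$ is integral over $A$. For $Q\in M_n$ put $x_Q=f_dQ-\eta\in B$, so that
\begin{equation}\label{eq:norm}
N(x_Q)=f_d^{d-1}f(Q),\qquad\deg N(x_Q)=d(n+\delta).
\end{equation}
Let $s(\fa)$ be the number of $Q\in M_n$ with $x_Q\in\fa$.

\begin{lem}\label{lem:count}
We have $s(\fa)=q^n/|\fa|+O(1)$ for good $\fa$, and $s(\fa)\ll q^n/|\fa|+1$ for all $\fa$.
\end{lem}

\begin{proof}
If $\fa$ is good and lies over $P$, then $B/\fa=A/P$ and $f_d$ is invertible in this field. So the condition $x_Q\in\fa$ defines exactly one residue class modulo $P$.

In general, write $\fa\cap A=DA$. We may assume that $x_{Q_0}\in\fa$ for some $Q_0\in M_n$. Then $\eta\equiv f_dQ_0\pmod\fa$, so $A[\eta]$ and $A$ have the same image in $B/\fa$, namely $A/D$. The module $A[\eta]$ has rank $d$, so it has finite index $h$ in $B$, and thus $|D|\ge|\fa|/h$. Finally, $x_Q\in\fa$ holds if and only if $D\mid f_d(Q-Q_0)$. This defines one residue class to a modulus of size at least $|D|/|f_d|\gg|\fa|$.
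\end{proof}

The exponents of $P$ in $\prod_{Q\in M_n}f(Q)$ and in $L_f(n)$ are, respectively,
\[
\alpha_P=\sum_{Q\in M_n}v_P(f(Q)),\qquad\beta_P=\max_{Q\in M_n}v_P(f(Q)).
\]
We have $\beta_P\deg P\le dn+\delta$ for every $P$, and there are $O(q^n/n)$ small primes. Hence
\begin{equation}\label{eq:L}
\deg L_f(n)=\sum_{P\text{ large}}\beta_P\deg P+O(q^n).
\end{equation}

\begin{prop}\label{prop:main}
$\displaystyle\sum_{P\text{ large}}\alpha_P\deg P=(d-1)nq^n+O(q^n)$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of all $\fa$ that lie over a small prime and have $\deg\fa\le d(n+\delta)$. They are powers of $O(q^n/n)$ prime ideals, and the powers of each contribute at most $d(n+\delta)$ to $\sum_{\fa\in\mathcal S}\Lambda(\fa)$. So this sum is $O(q^n)$. The good members of $\mathcal S$ are exactly the good ideals of degree at most $n+\delta$. By \eqref{eq:local}, \eqref{eq:norm} and Lemma \ref{lem:count},
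\begin{multline*}
\sum_{Q\in M_n}\ \sum_{P\text{ small}}v_P(N(x_Q))\deg P=\sum_{\fa\in\mathcal S}\Lambda(\fa)s(\fa)\\
=q^n\sum_{\deg\fa\le n+\delta}\frac{\Lambda(\fa)}{|\fa|}+O\Bigg(q^n\sum_{\fa\text{ bad}}\frac{\Lambda(\fa)}{|\fa|}+\sum_{\fa\in\mathcal S}\Lambda(\fa)\Bigg).
\end{multline*}
By Lemmas \ref{lem:mertens} and \ref{lem:easy}(ii) this is $nq^n+O(q^n)$. Subtract it from $\sum_Q\deg N(x_Q)=d(n+\delta)q^n$. What remains is $\sum_{P\text{ large}}\alpha_P\deg P$, by \eqref{eq:norm} and because no large prime divides $f_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For large $n$ the set $M_n$ is a union of cosets of $V_f$, and $f$ is constant on each coset. So the maximum defining $\beta_P$ is attained at least $|V_f|$ times, and $\beta_P\le c_f\alpha_P$. Insert this in \eqref{eq:L} and apply Proposition \ref{prop:main}.
\end{proof}

\section{The lower bound}\label{sec:lower}

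Put $Z_P=\{Q\in M_n:P\mid f(Q)\}$. Clearly $\alpha_P\le|Z_P|\beta_P$. Thus Proposition \ref{prop:main} gives, for any $r\ge1$,
\begin{equation}\label{eq:lower}
|Z_P|\le r\text{ for all large }P\quad\Longrightarrow\quad\deg L_f(n)\ge\frac{d-1}{r}nq^n-O(q^n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $P$ be large. Then $P\nmid f_d$, and the elements of $Z_P$ are distinct roots of $f$ modulo $P$. So $|Z_P|\le d$, and \eqref{eq:lower} gives (i).

Suppose that $|Z_P|=d$. By the formula for the sum of the roots, $P$ divides
\[
H=f_{d-1}+f_d\sum_{Q\in Z_P}Q.
\]
We may assume $n>\deg f_{d-1}$. Then $\deg H\le n+\delta<\deg P$, so $H=0$ and $f_d\mid f_{d-1}$. Moreover, the coefficient of $T^{n+\delta}$ in $H$ is $d$ times the leading coefficient of $f_d$, so $p\mid d$. Under the hypothesis of (ii) we may therefore take $r=d-1$ in \eqref{eq:lower}.
\end{proof}

\section{The radical of $L_f(n)$}\label{sec:rad}

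In this section $f\in A[X]$ has positive degree and is squarefree in $\F_q(T)[X]$. We write $Q'=dQ/dT$. We will show that the repeated factors of $f(Q)$ divide a polynomial depending only on $Q'$, which takes few values in characteristic $p$.

\begin{lem}\label{lem:G}
The ideal of $A[X,Y]$ generated by $f$ and $\partial_Tf+Y\partial_Xf$ contains a nonzero $G\in A[Y]$.
\end{lem}

\begin{proof}
It suffices to show that the two generators are coprime in $\F_q(T,Y)[X]$, since we can then clear denominators in a B\'ezout identity. If they are not, then by Gauss's lemma they share an irreducible factor $g\in\F_q[T,X,Y]$ of positive degree in $X$. As $g\mid f$, it does not involve $Y$, so it divides both $\partial_Tf$ and $\partial_Xf$. As $g^2\nmid f$, the product rule shows that $g$ divides $\partial_Tg$ and $\partial_Xg$. Both must then vanish, for reasons of degree. So $g\in\F_q[T^p,X^p]$ is a $p$-th power, which is impossible.
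\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
Suppose that $P^k\mid f(Q)$ with $k\ge1$. Then $P^{k-1}$ divides both $f(Q)$ and its derivative $(\partial_Tf)(Q)+Q'(\partial_Xf)(Q)$, and hence it divides $G(Q')$. Let $M_n'=\{Q':Q\in M_n\}$. Applying this to each prime power exactly dividing $L_f(n)$, we find that
\[
\frac{L_f(n)}{\ell_f(n)}\quad\text{divides}\quad\prod_{\substack{W\in M_n'\\G(W)\ne0}}G(W)\prod_{\substack{Q\in M_n\\G(Q')=0}}f(Q).
\]
Every factor on the right is nonzero and has degree $O(n)$. Two elements of $M_n$ have the same derivative exactly when they differ by a polynomial in $T^p$. So each fibre of $M_n\to M_n'$ has $q^{\lceil n/p\rceil}$ elements. Thus the first product has at most $q^{(1-1/p)n}$ factors, and the second has at most $(\deg_YG)\,q^{\lceil n/p\rceil}\ll q^{(1-1/p)n}$. This proves the bound. The last assertion now follows from Theorem \ref{thm:lower}(i).
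\end{proof}

\begin{rem}
The relation $\deg\ell_f(n)\sim\deg L_f(n)$ holds for every $f$ considered in this section, as is mentioned in \cite[\S6]{EL23}. It is enough to check that $\deg L_f(n)\gg q^n$. If $f$ has an irreducible factor of degree at least $2$, apply Theorem \ref{thm:lower} to it. Otherwise $f$ has a factor $aX+b\in A[X]$ with $a\ne0$. Every prime factor of the squarefree polynomial $T^{q^n}-T$ then divides $a$ or $L_f(n)$, so $\deg L_f(n)\ge q^n-\deg a$.
\end{rem}

\section{Asymptotics for special polynomials}\label{sec:special}

\begin{proof}[Proof of Theorem \ref{thm:special}]
By Theorem \ref{thm:upper} and \eqref{eq:lower}, it suffices to show that $|Z_P|\le|V_f|$ for every large $P$. The homogeneous part of top degree of $f(X)-f(Y)$ is $f_d(X^d-Y^d)$. So the factorization into linear terms has the shape
\[
f(X)-f(Y)=\prod_{i=1}^d\big(a_i(X-\zeta_iY)+c_i\big),\qquad a_i,c_i\in A,\quad\prod_{i=1}^da_i=f_d,\quad\zeta_i^d=1.
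\]
Each $\zeta_i$ is a root of unity in $\F_q(T)$, and so lies in $\F_q$. We may assume $n>\deg c_i$ for all $i$.

Let $Q_1,Q_2\in Z_P$. Then $P$ divides $a_i(Q_1-\zeta_iQ_2)+c_i$ for some $i$. This polynomial has degree at most $n+\delta$, so it is zero. That forces $\zeta_i=1$, since otherwise $Q_1-\zeta_iQ_2$ has degree $n>\deg c_i$. The $i$-th factor is therefore $a_i(X-Y-g)$ with $g=Q_1-Q_2$, and so $f(Y+g)=f(Y)$. Thus $Z_P$ lies in a single coset of $V_f$.
\end{proof}

\section{Classification of special polynomials}\label{sec:class}

We use the notation of Theorem \ref{thm:class}. In characteristic $0$ we put $m=d$ and allow only $V=\{0\}$. In every characteristic the asserted form of $f$ then reads
\begin{equation}\label{eq:form}
f=f_d\,g(X+u)^{me}+C,\qquad g=\prod_{b\in V}(X-b),\qquad me|V|=d,
\end{equation}
where the integer $e$ is necessarily $1$ or a power of the characteristic. By Gauss's lemma, $f$ is special if and only if $f(X)-f(Y)$ splits into linear factors over $K$. We may therefore take $R=K$, and we may translate the variable by any element of $K$.

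\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose that $f$ is special. Let $\Gamma$ be the group, under composition, of all $\sigma=aX+b\in K[X]$ with $a\ne0$ and $f\circ\sigma=f$. Every linear factor of $f(X)-f(Y)$ involves both variables, as one sees from the top degree part $f_d(X^d-Y^d)$. So up to scalars these factors are exactly the $X-\sigma(Y)$ with $\sigma\in\Gamma$, and $\Gamma$ is finite. The substitution $Y\mapsto\sigma(Y)$ fixes $f(X)-f(Y)$ and sends $X-Y$ to $X-\sigma(Y)$. Hence all the factors have the same multiplicity $e$:
\begin{equation}\label{eq:gamma}
f(X)-f(Y)=f_d\prod_{\sigma\in\Gamma}(X-\sigma(Y))^e.
\end{equation}
Comparing top degree parts shows that the slopes $a$ occurring in $\Gamma$ are all the roots of $X^d-1$ in $\overline K$. These form a cyclic group of order $m$. Choose $\sigma_0\in\Gamma$ whose slope $\zeta$ generates this group, taking $\sigma_0=X$ if $m=1$. It has a fixed point in $K$, so after a translation $\sigma_0=\zeta X$. Then
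\[
\Gamma=\{\zeta^jX+b:0\le j<m,\ b\in V\},\qquad\text{where }V=\{b\in K:X+b\in\Gamma\}.
\]
Here $V$ is a finite additive group, and conjugation by $\sigma_0$ shows that $\zeta V=V$. So $V=\{0\}$ in characteristic $0$, and $V$ is an $\F_p(\zeta)$-subspace in characteristic $p$. Putting $Y=0$ in \eqref{eq:gamma} gives \eqref{eq:form}.

Conversely, let $\zeta\in K$ and $V$ be as in the theorem, and let $f$ have the form \eqref{eq:form} with $u=0$. Each of the $m|V|$ maps $\sigma=\zeta^jX+b$ with $b\in V$ permutes $V$. Hence $g\circ\sigma=\zeta^{j|V|}g$ and $g^m\circ\sigma=g^m$. So $g(X)^m-g(Y)^m$, which has degree $m|V|$, is the product of the $m|V|$ distinct factors $X-\sigma(Y)$. Since $e$ is $1$ or a power of the characteristic, $f(X)-f(Y)=f_d\left(g(X)^m-g(Y)^m\right)^e$. Thus $f$ is special.
\end{proof}

\end{document}
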